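\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{indentfirst}

\title{Optimal packings of arbitrarily oriented Hamilton cycles in random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
We show that a digraph $D\sim\mathcal D(n,p)$ w.h.p.\ contains edge disjoint copies of any $\delta^0(D)$ arbitrarily oriented Hamilton cycles, where $\delta^0(D)$ is its minimum semi-degree. This holds for every $p\le 1-\log^{10}n/n$, and simultaneously for all choices of the orientations. The number of cycles is best possible. Previously, only $(1-o(1))np$ such cycles were known to pack, and only for $p\gg\log^3n/n$. The result is new for directed cycles as well, where the exact answer was known for $p\ge\log^{15}n/n$ and very close to the Hamiltonicity threshold.
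\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a graph or digraph is a cycle that visits every vertex. In a digraph its edges may be oriented in many ways. The cycle is \emph{directed} if they all point the same way round, and \emph{anti-directed} if their directions alternate. Write $\delta^0(D)$ for the smallest in- or out-degree of a digraph $D$. DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT} proved that in a large $n$-vertex digraph, $\delta^0(D)\ge n/2$ forces every orientation except possibly the anti-directed one.

Our subject is the random digraph $\mathcal D(n,p)$, in which each of the $n(n-1)$ possible edges on $[n]$ is present independently with probability $p$. A coupling of McDiarmid \cite{McD} transfers Hamiltonicity from the random graph $\mathcal G(n,p)$ to $\mathcal D(n,p)$, for any one orientation. Frieze \cite{Fr} showed that a directed Hamilton cycle is likely to exist once $np-\log n\to\infty$. Montgomery \cite{Mo} proved that the same condition gives all orientations at once, confirming a conjecture of Ferber and Long \cite{FL}.

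The next question is how many edge disjoint Hamilton cycles there are. For directed cycles, $\delta^0(D)$ is an obvious upper bound. Frieze \cite{Fr} showed that it is attained when $np=\log n+O(\log\log n)$. Ferber, Kronenberg and Long \cite{FKL} found $(1-o(1))np$ directed cycles when $p\gg\log^4n/n$, and Ferber and Mond \cite{FM} found exactly $\delta^0(D)$ when $p\ge\log^{15}n/n$. For arbitrary orientations, the strongest result we know of is due to Ferber and Long \cite{FL}: if $p\gg\log^3n/n$, then any given $(1-\epsilon)np$ oriented Hamilton cycles w.h.p.\ pack into $\mathcal D(n,p)$.

Our main theorem gives the exact number of cycles and needs no lower bound on $p$.

\begin{theorem}\label{thm:main}
Let $0\le p\le1-\log^{10}n/n$. Then w.h.p.\ $D\sim\mathcal D(n,p)$ has the following property. For every sequence $C_1,\dots,C_t$ of arbitrarily oriented $n$-vertex cycles with $t=\delta^0(D)$, there are edge disjoint copies of $C_1,\dots,C_t$ in $D$.
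\end{theorem}

Chernoff's inequality gives $\delta^0(D)\ge np-2\sqrt{np\log n}$ w.h.p. Also, at $p=1-\log^{10}n/n$ we w.h.p.\ have $\delta^0(D)=n-O(\log^{10}n)$, so larger $p$ can be handled by monotonicity. This yields the following form of the theorem of \cite{FL}, in which the order of the bound on $p$ is optimal.

\begin{corollary}
For every $p\in[0,1]$, w.h.p.\ any $t\le np-2\sqrt{np\log n}$ arbitrarily oriented $n$-vertex cycles pack into $D\sim\mathcal D(n,p)$. In particular, any $t\le(1-\epsilon)np$ such cycles pack, provided $p\ge4\epsilon^{-2}\log n/n$.
\end{corollary}

Using \cite{FM} for $p>1-\log^{10}n/n$, we also complete the solution of the directed problem.

\begin{corollary}
For every $p\in[0,1]$, w.h.p.\ the maximum number of edge disjoint directed Hamilton cycles in $D\sim\mathcal D(n,p)$ equals $\delta^0(D)$.
\end{corollary}

Some upper bound on $p$ is needed in Theorem \ref{thm:main}. If $n$ is even and $p=1$, then $n-1$ cycles would use every edge. But the out-degree $n-1$ is odd, and all out-degrees in an anti-directed cycle are even. We do not determine where in the window $1-p<\log^{10}n/n$ the statement starts to fail. Nor do we determine, for a particular orientation other than the directed one, how far beyond $\delta^0(D)$ one can go.

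The undirected problem is settled: $G\sim\mathcal G(n,p)$ w.h.p.\ has $\lfloor\delta(G)/2\rfloor$ edge disjoint Hamilton cycles for every $p$ (see \cite{KKO,KS,KO} and their references). As in \cite{KKO}, we work in phases and recycle the edges left over from each phase. As in \cite{FKL}, most edges of each cycle come from matchings between layers. The main new difficulty is that an oriented cycle may use two out-edges, or two in-edges, at a vertex, and the step that closes the cycle gives no control over where this happens. We correct the resulting imbalance by a feedback rule as the packing grows.

\medskip
\noindent\textbf{Notation:} Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$. Distances in a digraph ignore directions. The \emph{role} of a vertex in an oriented cycle is its out-degree minus one. Vertices of role $1$, $-1$ and $0$ are \emph{sources}, \emph{sinks} and \emph{through} vertices respectively. Sources and sinks are called \emph{turning}; they alternate around the cycle. Paths come with a direction of traversal, which isomorphisms respect. Two subpaths of a path or cycle are \emph{$j$-separated} if they are disjoint and at least $j$ vertices lie between them.

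A \emph{port} is a pair $(v,+)$ or $(v,-)$, where $v$ is a vertex. Its edges, neighbours and degree are the out- or in-edges, -neighbours and -degree of $v$, according to the sign. For a set $X$ of ports, $N(X)$ is the set of vertices that are neighbours of some port in $X$. All other vertices are \emph{non-neighbours} of $X$.

\section{Tools}

Throughout, $c_0>0$ is a constant, $n$ is large and $c_0\log n\le s\le n$. The number $s$ will be the average degree of a random digraph. Set
\begin{gather*}
\omega=(\log\log n)^{1/3},\qquad \Delta=\lfloor\log^{1/3}n\rfloor,\qquad \ell=\Big\lceil\frac{10\log n}{\log\log n}\Big\rceil,\qquad q=\frac sn,\\
f=\frac{\log n}{\omega}+\log^2s,\qquad z=\Big\lfloor\frac fq\Big\rfloor,\qquad m=\Big\lceil\frac\omega q\Big\rceil,\qquad \beta=\frac{f\omega}{\sqrt{\log\omega}}.
\end{gather*}
All asymptotic statements are uniform in $s$. We will often use that $z\to\infty$, that $z=o(n)$, and that
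\begin{equation}\label{eq:par}
f\ge\log^{0.49}n\cdot\log s,\qquad \Delta m\le\ell m=o(z),\qquad \beta=o(s),\qquad (\Delta-1)^{\lfloor\ell/3\rfloor}>n.
\end{equation}

\subsection{Concentration and splitting}

We use Chernoff's inequality in the following standard form.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a sum of independent indicator variables with $\mathbb EZ\le\mu$. Then
\[
\Pr[|Z-\mathbb EZ|\ge x]\le2e^{-x^2/(2\mu+x)}\ \text{ for }x\ge0,\qquad
\Pr[Z\ge x]\le e^{-\mu}(e\mu/x)^x\ \text{ for }x\ge\mu.
\]
The second bound holds without independence if the $i$th indicator has probability at most $p_i$ given the earlier ones, and $\sum p_i\le\mu$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $V$ be an ordered set and let $K=\Theta(s/f)$ be an integer. Let $\mathcal N$ be a family of subsets of $V$, each of size $\Theta(s)$, with every element lying in $O(s)$ of them. Then $V$ has a partition into $K$ cells such that every initial segment of $V$ is split as evenly as possible, and every $Y\in\mathcal N$ has $(1+o(1))|Y|/K$ elements in each cell.
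\end{lemma}

\begin{proof}
Cut $V$ into consecutive $K$-tuples, padding the last with dummy elements. Send each tuple to the cells by an independent uniformly random bijection. For a given $Y$ and a given cell, the size of the intersection is a sum of independent indicators with mean $\Theta(f)$. By \eqref{eq:par}, its relative error exceeds $\log^{-1/10}n$ with probability $o(s^{-4})$. This event shares a tuple with $O(s^2K^2)=O(s^4)$ other such events, so the Lov\'asz Local Lemma applies.
\end{proof}

\subsection{Joining short paths}

The next lemma joins many short paths into one long path of prescribed orientation. Its proof combines depth-first search, as in \cite{BKS}, with the tree embedding method of Friedman and Pippenger \cite{FP} and the deletion of leaves from such embeddings (see \cite{DKN}).

\begin{lemma}\label{lem:thread}
Let $H$ be a digraph on at most $n$ vertices, and let $A_1\subset A\subset V(H)$ satisfy $|A|=\Omega(n)$ and $|A|/4\le|A_1|\le|A|/2$. Let $\mathcal Q$ be a family of vertex disjoint oriented paths, called \emph{pieces}, which avoid $A$ and have their ends in $V(H)$. Let $\Pi$ be the set of ports of the vertices in $A$ and of the ends of pieces. Let $P$ be an oriented path with at most $|A|/100$ more vertices than the pieces have in total. Suppose that:
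\begin{enumerate}[(a)]
\item $|N(X)\cap A_1|\ge\Delta|X|$ for every $X\subset\Pi$ with $|X|\le2m$.
\item Every set of $m$ ports in $\Pi$ has at most $|A|/100$ non-neighbours in $A$.
\item Some $O(m)$ pieces are \emph{fixed}. Each has $O(\ell)$ vertices and is assigned an isomorphic subpath of $P$, its \emph{place}. The places and the two ends of $P$ are pairwise $\ell$-separated.
\item Every other piece has one of $O(1)$ \emph{types}. There is a family of pairwise $1$-separated subpaths of $P$, called \emph{slots}, which also have types. Pieces and slots of the same type are isomorphic. For each type of piece, the slots outnumber the pieces by at least $z$.
\end{enumerate}
Then $H\cup\bigcup\mathcal Q$ contains a copy of $P$ in which each fixed piece occupies its place, each other piece occupies a slot of its type, and all remaining vertices, including both ends, lie in $A$.
\end{lemma}

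\begin{proof}
Split $A\setminus A_1$ into $A_2$ and $A_3$ with $|A_3|=\lfloor|A|/10\rfloor$, so that $|A_2|\ge0.4|A|$. Regard the vertices of $A_3$ as one-vertex pieces of a new \emph{auxiliary} type; these need not all be used. A \emph{label} is a pair consisting of a type and an orientation of a path with two or three edges. Let $g=O(1)$ be the number of labels.

For each original type, with $j$ pieces say, choose $j'=\min\{j,(g+1)m\}$ \emph{spare} slots. Do this so that the spare slots, the places and the ends of $P$, which together we call \emph{anchors}, are pairwise $\ell$-separated. Then choose $j-j'$ \emph{ordinary} slots of that type which are $\ell$-separated from all anchors. These choices can be made greedily, because the anchors rule out $O(m\ell)=o(z)$ slots.

A \emph{gap} is a maximal subpath of $P$ avoiding the anchors and the ordinary slots. Subdivide each gap with between $3$ and $\ell-1$ vertices by declaring some of its vertices to be ordinary slots of auxiliary type. We do so in such a way that every gap is now \emph{short} (one or two vertices) or \emph{long} (at least $\ell$ vertices). Gaps next to anchors are long. A \emph{run} is a maximal sequence of ordinary slots joined by short gaps.

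We will use at most $|A|/100+2gm$ vertices of $A_2$. So, by (b),
\begin{equation}\label{eq:common}
\text{any two sets of $m$ ports in $\Pi$ have at least $m$ common unused neighbours in $A_2$.}
\end{equation}

\step{Filling the runs.} Treat the runs one at a time. If the first slot of the run is empty, put any unused piece of the right type in it. Otherwise let $Q$ be the last piece placed. Look for an unused piece of the next type that can be joined to $Q$, with the required orientation, through unused vertices of $A_2$. If there is one, place it. If not, discard $Q$ together with the vertices of the short gap before it, if there is such a gap. Give $Q$ the label formed by the next type and the required orientation. Nothing discarded is reused during this search.

We claim that no label is given $m$ times. Up to the first time this happens, at most $gm$ pieces are discarded. Hence every type that occurs in a run still has at least $m$ unused pieces. Take the exit ports of the $m$ pieces with that label, and the entry ports of $m$ unused pieces of the relevant type. If the gap has one vertex, \eqref{eq:common} gives a connection between these two sets. If it has two, choose $m$ unused neighbours in $A_2$ of the first set and apply \eqref{eq:common} to their ports and the second set. In either case, the connection was available when its first piece was discarded, a contradiction.

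So all runs get filled. For each original type, the pieces not now in a run are exactly as many as the spare slots, and we put them there. Put the fixed pieces in their places, and two unused vertices of $A_3$ at the ends of $P$.

\step{Filling the long gaps.} We maintain a set $S\subset A_1$, initially empty. Each $v\in S$ is the \emph{child} of one port in $\Pi$, of which it is a neighbour. Let $c(x)$ be the number of children of the port $x$, and put
\[
F(X)=|(N(X)\cap A_1)\setminus S|-\sum_{x\in X}(\Delta-c(x)).
\]
Call $S$ \emph{safe} if $F(X)\ge0$ for all $X\subset\Pi$ with $|X|\le2m$. The empty set is safe by (a). Deleting a vertex from $S$ does not decrease any $F(X)$, so it preserves safety.

Suppose that $S$ is safe, $|S|\le|A|/10$ and $c(x)<\Delta$. We show that $x$ can be given a new child safely. Call $X$ \emph{tight} if $|X|\le2m$ and $F(X)=0$. By (b), tight sets have fewer than $m$ elements. Since $F$ is submodular, it follows that a union of two tight sets is tight. Let $X^*$ be the union of all tight sets not containing $x$. As $F(X^*\cup\{x\})\ge0$, the port $x$ has a neighbour in $A_1\setminus(S\cup N(X^*))$. Making this vertex a child of $x$ leaves $F(X)$ unchanged if $x\in X$ or $X$ is tight, and otherwise lowers it by at most one. So safety is preserved.

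Now take a long gap and single out its middle position. From each of the two adjacent pieces, grow a tree towards this position, level by level, following the orientation of $P$. Each level has one vertex, except that the last $\lfloor\ell/3\rfloor$ levels grow by a factor of $\Delta$ until they have size $m$. By \eqref{eq:common}, the two last levels can be joined through an unused vertex of $A_2$. Keep the resulting path and delete the rest of both trees from $S$. At all times $|S|\le|A|/100+\ell m\le|A|/10$, so every long gap can be filled in turn.
\end{proof}

\subsection{Closing a path into a Hamilton cycle}

A graph on $n'\ge3$ vertices is a \emph{$C$-expander} if every set $Y$ of fewer than $n'/2C$ vertices has at least $C|Y|$ neighbours outside $Y$, and any two disjoint sets of at least $n'/2C$ vertices are joined by an edge. We need the following theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov (see Theorem 1.4 and the concluding remarks of \cite{DMMPS}).

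\begin{theorem}\label{thm:exp}
There is a constant $C_0\ge2$ such that any two vertices of a $C_0$-expander are the ends of a Hamilton path.
\end{theorem}

Put $\zeta=\min\{10^{-4},1/(100C_0)\}$. The next lemma follows the strategy of Montgomery \cite{Mo}: McDiarmid's coupling makes the random edges undirected, and a fixed digraph covers the vertices at which they expand badly. Our version tolerates linearly many such vertices, and this gives the much smaller failure probability that we need.

\begin{lemma}\label{lem:random}
Let $D_0$ be a digraph on a set $W\subset[n]$ with $|W|=\Omega(n)$. Let $T\subset W$ with $|T|\le2z$, and let $x,y\in W\setminus T$ be distinct. Suppose that in $D_0$:
\begin{enumerate}[(i)]
\item every set $X$ of at most $4m$ ports has at least $\Delta|X|$ neighbours in $T$;
\item every set of $m$ ports has at most $|W|/1000$ non-neighbours.
\end{enumerate}
Let $\Gamma$ be a graph on $W$ with at most $\zeta^2|W|^2/2$ non-edges. Form $D_1$ by taking each of the two orientations of each edge of $\Gamma$ independently with probability $q$. Then, for any oriented path $P_0$ on $|W|$ vertices, $D_0\cup D_1$ contains a copy of $P_0$ from $x$ to $y$ with probability at least $1-4^ne^{-\zeta^2q|W|^2/2}$.
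\end{lemma}

\begin{proof}
We first apply McDiarmid's coupling \cite{McD}. For one edge of $\Gamma$ at a time, replace its two coins by a single coin which adds both orientations with probability $q$. This cannot increase the probability of success. Indeed, condition on all other coins. A path uses at most one of the two orientations, so if adding both creates a copy, then adding a particular one does. We may therefore assume that $D_1$ consists of both orientations of the edges of a graph $G$, obtained by keeping each edge of $\Gamma$ with probability $q$. With the stated probability, any two disjoint sets of at least $\zeta|W|$ vertices are joined in $G$. We show that this suffices.

\step{The bad vertices.} Fix $V_0\subset W\setminus(T\cup\{x,y\})$ of size $\lfloor|W|/3\rfloor$. Write $N_G$ for the external neighbourhood in $G$. Let $B\subset W$ be a largest set with $|B|\le2\zeta|W|$ and $|N_G(B)\cap V_0|\le C_0|B|$. A set of at least $\zeta|W|$ vertices has fewer than $\zeta|W|$ non-neighbours outside itself, so $|B|<\zeta|W|$. By maximality, every $Y\subset W\setminus B$ with $|Y|\le\zeta|W|$ has at least $C_0|Y|$ external neighbours in $V_0\setminus B$. Larger sets expand because of the joining property. Hence
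\begin{equation}\label{eq:exp}
G[W']\text{ is a $C_0$-expander whenever }V_0\setminus B\subset W'\subset W\setminus B.
\end{equation}

We now work in $D_0$ and cover $B$, staying inside $W_1=W\setminus(V_0\setminus B)$. Let $A'=W\setminus(V_0\cup B\cup T\cup\{x,y\})$, so $|A'|\ge|W|/2$, and let $A_1'$ consist of a third of $A'$. For a set $Z$ of ports, write $V(Z)$ for its set of vertices. Let $Z$ be a largest set of ports of $W_1$ with
\[
|Z|\le3m\qquad\text{and}\qquad|(N(Z)\cap A_1')\setminus V(Z)|\le\Delta|Z|.
\]
By (ii), $|Z|<m$. Put $Y=V(Z)\cup\{x,y\}$, $A=A'\setminus Y$ and $A_1=A_1'\setminus Y$. By maximality, every set $X$ of at most $2m$ ports of $W_1\setminus Y$ has $|N(X)\cap A_1|\ge\Delta|X|$.

\step{Covering $Y$.} By (i) and Hall's theorem, the ports of $Y$ can be given pairwise disjoint sets of $\Delta$ \emph{private} neighbours in $T$. Put $Y_0=Y$. Let $Y_{i+1}$ consist of the vertices of $Y_i$ that have a port with at least $\Delta-1$ private neighbours in $Y_i$. Then $|Y_{i+1}|\le|Y_i|/(\Delta-1)$, so $Y_{\lfloor\ell/3\rfloor}$ is empty. A vertex of $Y_i\setminus Y_{i+1}$ has \emph{depth} $i$. At each of its ports, choose two private neighbours outside $Y_i$ as its \emph{children}. Every vertex has at most one parent, and $x$ and $y$ have none.

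Close $P_0$ into a cycle by a formal edge from its last vertex to its first. Let $P$ be a subpath of this cycle with $\lceil|W|/1000\rceil$ vertices, centred at the formal edge. Put $y$ and $x$ at the ends of that edge. Extend it on both sides along $P$, always moving to a child in the required direction, until each side leaves $Y$.

Then go through the other vertices of $Y$ in decreasing order of depth. Whenever one is still uncovered, put it at a position of $P$ at distance at least $3\ell$ from the earlier starting positions and from the ends of $P$. Extend it on both sides in the same way, starting with two distinct children. Parents are dealt with before their children, so the resulting paths are vertex disjoint. They cover $Y$, lie in $Y\cup T$, have their ends in $T\setminus Y$, and have at most $\ell$ vertices each.

Apply Lemma \ref{lem:thread} in $D_0$ with these paths as the fixed pieces. The other pieces are the uncovered vertices of $B$, all of one type, and every second vertex of $P$ is a slot. We obtain a copy of $P$ inside $W_1$ which covers $B$ and has its ends in $A$. By \eqref{eq:exp} and Theorem \ref{thm:exp}, $G$ has a path between these ends through all the remaining vertices of $W$. This path is present in $D_1$ with every orientation. Deleting the formal edge gives the required copy of $P_0$.
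\end{proof}

We now fix our absolute constants. Choose $0<\theta<10^{-6}$ so that $\kappa=300\theta$ satisfies $\kappa\log(2e/\kappa)\le\zeta^2/4$, and put
\[
k=\lceil10^4/\theta\rceil,\qquad\gamma=\frac1{100k},\qquad\varepsilon=\frac1{10k}.
\]
A set $Y\subset V(H)$ is \emph{rich} in a digraph $H$ if every port of $H$ has at least $(1-\theta)q|Y|$ neighbours in $Y$. A digraph $R$ on $[n]$ is an \emph{$s$-reservoir} if each of its subdigraphs $H$, spanning or not, has the following properties.
\begin{enumerate}[(R1)]
\item If $Y$ is rich and $|Y|\ge z/2$, then every set $X$ of ports has at least $\min\{\Delta|X|,0.8|Y|\}$ neighbours in $Y$.
\item If $U$ is rich and $|U|\ge\gamma n$, then every set of $m$ ports has at most $2\theta|U|$ non-neighbours in $U$.
\item Let $T\subset W\subset U$, where $T$ and $U$ are rich, $z/2\le|T|\le2z$, $|U|\ge\gamma n$ and $|W|\ge|U|/200$. Then for any distinct $x,y\in W\setminus T$, the digraph $H[W]$ contains a copy from $x$ to $y$ of every oriented path on $|W|$ vertices.
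\end{enumerate}

\begin{lemma}\label{lem:res}
A digraph $R\sim\mathcal D(n,q)$ is an $s$-reservoir with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
For a non-empty set $X$ of ports of one sign and a vertex set $Y$, let $e(X,Y)$ count the edges at ports of $X$ whose other end lies in $Y$. We claim that, with probability $1-O(n^{-2})$, all such $X$ and $Y$ satisfy
\begin{align}
e_R(X,Y)&<\max\{f/3,\,1.1q|Y|\}\,|X|&&\text{if }|Y|\le2\Delta|X|,\label{eq:E1}\\
e_R(X,Y)&\le q|X||Y|+\omega^{-1/3}s|X|&&\text{if }|X|\ge m/2.\label{eq:E2}
\end{align}
For a given pair, \eqref{eq:E2} fails with probability $e^{-\Omega(\omega^{1/3}n)}$, and a union bound applies. For \eqref{eq:E1}, put $a=|X|$ and let $u$ be the ratio of the right-hand side to $qa|Y|$. Then $u\ge1.1$ and $u\ge n/(sa)$, so $\log(en/a)\le2\log s\cdot\log(eu)$. By Lemma \ref{lem:chernoff}, the probability of failure is at most
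\[
\exp\big(-\Omega(fa\log(eu))\big)\le(en/a)^{-\Omega(fa/\log s)}.
\]
There are at most $2(en/a)^{3\Delta a}$ pairs with $|X|=a$, and $f/\log s\gg\Delta$. The claim follows.

For (R1), pass to the larger of the two subsets of $X$ of constant sign, and apply \eqref{eq:E1} to it and its neighbourhood in $Y$. For (R2), let $X$ consist of $\lceil m/2\rceil$ ports of one sign, and let $Y\subset U$ with $|Y|\ge2\theta|U|$. By \eqref{eq:E2},
\begin{equation}\label{eq:many}
e_H(X,Y)\ge(1-\theta)q|U||X|-q|U\setminus Y||X|-o(s|X|)=\Omega(\omega n).
\end{equation}

For (R3) we take a union bound over sparse subgraphs, in the manner of \cite{LS}. Suppose that \eqref{eq:E1} and \eqref{eq:E2} hold, but (R3) fails for $H,T,W,U,x,y$ and a path $P_0$. Form $D_0\subset H[W]$ by keeping all edges that meet $T$, and keeping each other edge with probability $\omega^{-1/2}$. Then $D_0$ satisfies (i) of Lemma \ref{lem:random}, by (R1). By \eqref{eq:many} and a union bound over the $O(4^n)$ pairs $(X,Y)$, it satisfies (ii) with probability $1-o(1)$. By \eqref{eq:E2}, its expected number of edges is $o(sn)$. Fix an outcome satisfying (i) and (ii) and having $o(sn)$ edges.

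Since $U$ is rich, \eqref{eq:E2} shows that at most $\theta q|W||U|+o(sn)$ edges of $R[W]$ are missing from $H$. Let $F$ consist of these edges and those of $D_0$. Then $|F|\le\kappa q|W|^2$ and $F\subset E(R)$, and $D_0\cup(R[W]-F)=H[W]$ has no copy of $P_0$ from $x$ to $y$.

Now fix $W,T,x,y,P_0,F$ and $D_0$ in advance, with $D_0$ satisfying (i) and (ii). The event $F\subset E(R)$ has probability $q^{|F|}$ and is independent of $R[W]-F$. Apply Lemma \ref{lem:random}, with $\Gamma$ consisting of the pairs that carry no edge of $F$. Summing over all choices, the probability of the situation above is at most
\[
\sum_Wn^2\,4^n\sum_{j\le\kappa q|W|^2}\binom{|W|^2}{j}(2q)^j\cdot4^ne^{-\zeta^2q|W|^2/2}
\le\sum_Wn^4\,16^ne^{-\zeta^2q|W|^2/4}.
\]
This is $O(n^{-2})$, since $q|W|^2=\Omega(n\log n)$.
\end{proof}

\section{Packing oriented Hamilton cycles in $\mathcal D(n,p)$}

The proof of Theorem \ref{thm:main} has two parts. In Section 3.1 we show that an arbitrary almost regular digraph, helped by a reservoir, holds a number of cycles proportional to its degree. Crucially, these cycles use almost the same number of edges at every port. In Section 3.2 we deal with the vertices of unusual degree, and then apply this result repeatedly with smaller and smaller reservoirs.

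\subsection{A randomized algorithm for embedding many cycles}

Let $X\subset[n]$ with $|X|\le m$, and put $V=[n]\setminus X$. A \emph{pinning} of an oriented $n$-vertex cycle $C$ consists of:
\begin{itemize}
\item $|X|$ pairwise $\ell$-separated three-vertex subpaths of $C$, all lying in one subpath with at most $n/2+3$ vertices;
\item vertex disjoint copies of these subpaths on $[n]$, whose middle vertices form $X$.
\end{itemize}
The ends of the copies lie in $V$, and we say that they are \emph{pinned} for $C$.

\begin{lemma}\label{lem:phase}
Let $r/10^5\le s\le r$ and $t\le r/1000$. Let $G$ and $R$ be edge disjoint digraphs on $V$, where $R$ is contained in an $s$-reservoir. Suppose that every port has degree $(1\pm\varepsilon)r$ in $G$ and $(1\pm\varepsilon)s$ in $R$. Let $C_1,\dots,C_t$ be oriented $n$-vertex cycles with pinnings. Suppose that each vertex of $V$ is pinned for $O(1)$ cycles and has, for each cycle, $O(1)$ pinned neighbours in $G\cup R$.

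Then the pinnings extend to copies of $C_1,\dots,C_t$, using disjoint sets of edges of $G\cup R$, in such a way that $t\pm O(\beta)$ edges of $G\cup R$ are used at every port of $V$.
\end{lemma}

\begin{proof}
Let $L$ be a large constant, depending on $c_0$. Put
\[
M=\lfloor|V|/(kz)\rfloor,\qquad n_0=\lfloor(k-0.01)z\rfloor.
\]
Then $M=\Theta(s/f)$, $M\to\infty$, $M=o(n)$ and $Mn_0=(1-\gamma+o(1))n$.

\step{Cutting a cycle into layers.} Let $C$ be one of the cycles, and let $\lambda$ be its number of turning vertices. By averaging, $C$ has a subpath $I$ with $\lceil2\gamma n\rceil$ vertices, at most $5\gamma\lambda$ of them turning, which is $\ell$-separated from the subpaths in the pinning.

Starting just after $I$, cut $C$ into windows of $2L$ vertices. Among the first $L$ vertices of each window choose a \emph{separator}: a through vertex if there is one, and otherwise two consecutive turning vertices. The subpaths between consecutive separators are \emph{blocks}; each has between $L$ and $3L$ vertices. Retain the longest initial sequence of blocks with at most $(M-1)n_0$ vertices in total. Let $P$ run from the vertex just after $I$ to the end of the separator following the last retained block. The separators have at most $n/L+O(1)$ vertices, so $P$ ends inside $I$.

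Each separator has as many sources as sinks. Hence the numbers of sources and sinks in the retained blocks differ by at most one. The separators contain at most $2\lambda/L$ turning vertices. Hence at most $6\gamma\lambda+O(1)$ turning vertices lie outside the retained blocks.

The \emph{type} of a block records the directions of its edges and of the two adjacent edges of $C$. For a type with $j$ retained blocks, create $\max\{0,\lfloor j/n_0\rfloor-1\}$ \emph{groups}. Each group will be realised by $n_0$ paths of that type. It has one \emph{layer} for each vertex of the block, and the layer inherits the role of that vertex. The first and last layers of a group are \emph{end layers}.

This creates between $M-O(1)$ and $M-1$ layers, of which at most $2M/L$ are end layers. Add \emph{idle} layers to bring the total to $M$. Let $a^+$ and $a^-$ be the numbers of layers of role $1$ and $-1$, and let $w=\lambda/2-a^+n_0$ be the number of sources not accounted for by layers. Then
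\begin{equation}\label{eq:a}
a^+-a^-=O(1),\qquad0\le w\le3\gamma\lambda+O(z).
\end{equation}

\step{Pairing the cycles.} Sort the cycles by $a^+$ and pair off consecutive ones. For each pair, match the layers of one cycle with those of the other, forming $M$ \emph{couples}. A couple is \emph{erratic} unless its two layers are non-idle and their roles sum to zero. By \eqref{eq:a}, we can arrange that the number of erratic couples is $O(1+\text{the difference of the two values of }a^+)$. If $t$ is odd, the last cycle forms a pair by itself, with all $M$ couples erratic. Altogether there are $O(t+M)$ erratic couples.

\step{The algorithm.} We embed one pair per \emph{round}, and $k$ consecutive rounds form a \emph{batch}. Let $G'$ and $R'$ consist of the currently unused edges of $G$ and $R$. We also keep a function $b:V\to\mathbb Z$, initially zero.
\begin{enumerate}
\item At the start of a batch, order $V$ by $b$. Apply Lemma \ref{lem:split} to the neighbourhoods of all ports in $G'$ and in $R'$, to split $V$ into cells $V_{c,j}$ with $c\in\mathbb Z_k$ and $j\in[M]$. Cells with the same $c$ form a \emph{column}, and cells with the same $j$ form a \emph{part}.

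\item In round $c$ of the batch, assign the couples to the parts by a uniformly random bijection. Abort if some vertex has now been assigned to an erratic couple in more than $\beta$ rounds, or to a couple containing an end layer in more than $r/(2000k)$ rounds. Otherwise carry out steps 3--5 for each cycle of the pair in turn, omitting the vertices pinned for that cycle from all cells.

\item Call column $c$ the \emph{pool} $U$. Each non-idle layer receives the vertices of its part outside $U$. It is to have size $n_0$, so some \emph{vacancies} remain. Let $y^+$, $y^0$ and $y^-$ be the total numbers of vacancies of role $1$, $0$ and $-1$. List $U$ in increasing order of $b$, and send its vertices, in this order, to:
\begin{itemize}
\item the $y^+$ vacancies of role $1$;
\item $\lfloor y^0/2\rfloor$ vacancies of role $0$;
\item a set $W_0$ of size $|U|-y^+-y^0-y^-$;
\item the other vacancies of role $0$;
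\item the $y^-$ vacancies of role $-1$.
\end{itemize}

\item In each group, join consecutive layers by perfect matchings of $G'\cup R'$, directed as the type requires. Use edges of $R'$ only at vertices in columns $c,\dots,c+11$. This gives $n_0$ paths for each group.

\item Let $W$ consist of $W_0$ and the vertices of the idle parts outside $U$. Using $W$ and edges of $R'$, extend the pinning and these paths to a copy of the cycle, in which each path occupies a block of its type. For each $v\in U$, add the role of $v$ in this copy to $b(v)$.
\end{enumerate}

We first check that the algorithm is unlikely to abort. For a fixed vertex, the conditional probabilities of being assigned to an erratic couple sum to $O(t/M+1)=O(f)$. By Lemma \ref{lem:chernoff}, this happens in more than $\beta$ rounds with probability at most
\[
(O(f)/\beta)^\beta\le\exp\big(-\tfrac12\log n\sqrt{\log\omega}\big).
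\]
In each round the vertex is assigned to an end layer with conditional probability at most $4/L$. So the second limit is exceeded with probability at most $(8ek/L)^{r/(2000k)}$, which is at most $n^{-2}$ for large $L$, as $r\ge c_0\log n$. Thus w.h.p.\ the algorithm does not abort.

It remains to show that, if it does not abort, all steps can be carried out. We prove this by induction, together with the following statement:
\begin{equation}\label{eq:inv}
\begin{gathered}
\text{after $i$ cycles, every port has lost $i\pm O(\beta)$ edges of $G\cup R$,}\\
\text{and at most $0.03r/k$ of these are edges of $R$.}
\end{gathered}
\end{equation}

\step{Step 3 is possible.} There are $O(m)=o(z)$ pinned vertices, and $0\le|V|-kMz<kz$. So every cell has $(1+o(1))z$ vertices, and the cell sizes differ from $z$ by $O(z)$ in total. Each non-idle layer therefore has $(0.99+o(1))z$ vacancies, and
\[
|U|=(1+o(1))n/k,\qquad|W_0|=(0.01+o(1))|U|=(1+o(1))\gamma n.
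\]
Moreover $y^\pm=a^\pm(n_0-(k-1)z)+O(z)$. By \eqref{eq:a} this gives $y^+\ge40\gamma\lambda-O(z)$. Writing $y=\min\{y^+,y^-\}$, we obtain
\begin{equation}\label{eq:y}
y^\pm=y+O(z),\qquad w\le y/2+O(z).
\end{equation}

\step{Step 4 is possible.} Suppose the batch starts after $i$ cycles. By \eqref{eq:inv}, every port then has degree $(1\pm0.14/k)(r-i)$ in $G'$, and degree between $(1-\theta/2)s$ and $2s$ in $R'$. So Lemma \ref{lem:split} applies in step 1. During the batch each port loses $O(1)$ edges, and for each cycle it has $O(1)$ pinned neighbours. Hence, throughout the batch, every union of cells is rich in $R'$, and every port has $(1\pm0.2/k)\rho$ neighbours in each cell in $G'$, where $\rho=(r-i)/(kM)$.

Consider two consecutive layers. In each of the two corresponding parts, call the cell in column $c+1$ \emph{optional} and the ten cells in columns $c+2,\dots,c+11$ \emph{reserved}. Call the $k-12$ cells outside columns $c,\dots,c+11$ \emph{compulsory}. Look at the edges of $G'$ in the required direction between the compulsory and optional cells of the two parts. Since
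\[
(k-11)(1-0.2/k)\ge(k-12)(1+0.2/k),
\]
Hall's theorem gives a matching covering the compulsory cells of the first part, and another covering those of the second. By the Mendelsohn--Dulmage theorem, a single matching covers both.

The vertices left uncovered in the two layers form sets of equal size $n_1\le12z$. Each of these sets contains ten reserved cells, whose union is rich in $R'$. By (R1), Hall's condition holds in $R'$ for all subsets of either side of size at most $6z+1$. It therefore holds for all sizes up to $\lceil n_1/2\rceil$ on both sides, which implies a perfect matching.

\step{Step 5 is possible.} Let $U^*$ be the union of $U$ and the idle parts. It is rich in $R'$, it contains $W$, and $|U^*|=(100+o(1))|W|$. Choose two cells $T_1,T_2$ of an idle part, both outside $U$. Put $A=W\setminus T_2$, and let $A_1\supset T_1$ consist of a third of $A$.

Apply Lemma \ref{lem:thread} to $R'$ and $P$. The fixed pieces are the paths of the pinning, the other pieces are the paths from step 4, and the slots are the retained blocks. Condition (a) follows from (R1) for $T_1$, and (b) follows from (R2) for $U^*$. The surplus of slots in (d) is at least $n_0\ge z$. The path $P$ has at most $n/L+O(z)\le|A|/100$ more vertices than the pieces. We obtain a copy of $P$ with both ends in $A$.

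These two ends and the vertices not yet covered form a subset of $W$. It contains $T_2$ and has size at least $|U^*|/200$. By (R3), it spans a path of $R'$ with the orientation needed to complete the cycle.

\step{The function $b$ stays small.} Let $B=\lceil Kf\rceil$ for a large constant $K$; the implied constants below do not depend on $K$. Put $\Phi=\sum_vb(v)^2$. We show by induction that at all times
\begin{equation}\label{eq:b}
\max_v|b(v)|\le B,\qquad\Phi\le B^2n/(4k).
\end{equation}

Assume this before a cycle is embedded. Then at most $n/(4k)<|U|/3$ vertices have $|b|=B$. By \eqref{eq:y}, more than $|U|/3$ vertices of the list in step 3 lie on each side of $W_0$. So a pool vertex with $b=B$ receives role $0$ or $-1$, and one with $b=-B$ receives role $0$ or $1$. The first bound in \eqref{eq:b} is therefore preserved.

The pinning and the idle parts contain $O(z)$ vertices. Hence $W_0$ receives $w+O(z)$ sources and $w+O(z)$ sinks. By \eqref{eq:y}, each cycle changes $\sum_vb(v)$ by $O(z)$. Since $tz=O(fn)$ and $K$ is large, we always have $|\sum_vb(v)|\le Bn/(40k)$.

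Let $g_j$ be the $j$th largest value of $b$ on $U$ minus the $j$th smallest, and put $\Sigma=\sum_{j\le y}g_j$. For $j\le y$, the values of $b$ on $W_0$ lie in an interval of length at most $g_j$. Consider the sum over $v\in U$ of $b(v)$ times the role of $v$. The vertices placed in vacancies contribute $-\Sigma+O(zB)$ to it. By \eqref{eq:y}, those of $W_0$ contribute at most $\Sigma/2+O(zB)$, however their roles are distributed. At most $3y+O(z)$ pool vertices are turning. So this cycle increases $\Phi$ by at most
\begin{equation}\label{eq:drift}
3y-\Sigma+O(zB).
\end{equation}

Suppose that $\Phi\ge B^2n/(8k)$ at the start of a batch. Then $\sum_v|b(v)|\ge Bn/(8k)$, so the positive and negative parts of $b$ each sum to at least $Bn/(20k)$. Hence at least $n/(40k)$ vertices have $b\ge B/(40k)$, and at least as many have $b\le-B/(40k)$. By the choice of order in step 1, each column contains at least $n/(40k^2)-O(M)$ vertices of each kind. Values of $b$ change by at most $2$ during the batch. So for every cycle of this batch, $g_j\ge B/(30k)$ for all $j\le n/(60k^2)$. As $y\le n$ and $B\to\infty$, it follows that $\Sigma\ge3y$. By \eqref{eq:drift}, each cycle of such a batch increases $\Phi$ by at most $O(zB)$.

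Any batch increases $\Phi$ by at most $O(Bn)$. Counting from the last batch that started with $\Phi<B^2n/(8k)$, we get
\[
\Phi\le\frac{B^2n}{8k}+O(Bn)+O(tzB)=\frac{B^2n}{8k}+O(fBn)\le\frac{B^2n}{4k}
\]
for large $K$. This proves \eqref{eq:b}.

\step{Proof of \eqref{eq:inv}.} Consider a round in which $v$ is pinned for neither cycle. If $v$ is in the pool, its roles are recorded in $b(v)$. Otherwise its two roles cancel, unless its couple is erratic. So the sum of all roles of $v$ is at most $B+2\beta+O(1)=O(\beta)$ in absolute value. This gives the first assertion.

An edge of $R$ is used at $v$ only if $v$ lies in one of the columns $c,\dots,c+11$, lies in an end layer or an idle part, or is pinned. This happens for at most
\[
\frac{12t}k+24+\frac r{1000k}+O(\beta)\le\frac{0.015r}k
\]
cycles, and each of them uses at most two edges at a port. This gives the second assertion. Taking $i=t$ completes the proof.
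\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $d=np$ and $\delta=\delta^0(D)$. If $d<\frac12\log n$ then $\delta=0$ w.h.p., so assume otherwise. We distinguish two ranges, and in each we define a \emph{slack} $S$.
\begin{itemize}
\item In the \emph{sparse} range, $d\le\log^{10}n$. Put $S=c\sqrt{d\log n}$, where $c>0$ is a small absolute constant.
\item In the \emph{dense} range, $d>\log^{10}n$. Put $\sigma=\sqrt{np(1-p)}$ and $S=\sigma/\log n$. Here $\sigma\ge\frac12\log^5n$.
\end{itemize}

Let $\alpha=1/4000$ and $h_j=(1-\alpha)^jd$, and let $J$ be the least index with $h_J\le S$. For $0\le j<J$ put $s_j=\alpha h_j/4$. Then $s_j\ge c_0\log n$ for an absolute constant $c_0>0$, and $\sum_{i\ge j}s_i\le h_j/4$.

Colour the edges of $D$ independently, sending an edge to $R_j$ with probability $s_j/d$, and to $G$ if it goes to none of these. Then $R_j\sim\mathcal D(n,s_j/n)$. By Lemma \ref{lem:res}, w.h.p.\ each $R_j$ is an $s_j$-reservoir. The rest of the proof has three stages, and the cycles play no part in the first.

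\step{Stage 1:} Finding an almost regular subdigraph.
\medskip

Put $\eta=\varepsilon/10$. We show that w.h.p.\ there are a set $X$ with $|X|\le n/d$, a number $h$ with $\delta+S\le h\le d$, and a spanning subdigraph $H$ of $D-X$ containing every $R_j-X$, such that the following hold for an absolute constant $\nu$.
\begin{enumerate}[(i)]
\item Every port of $H$ has degree $h\pm2\eta S$ in $H$, and degree $(1\pm2\eta)s_j$ in each $R_j-X$.
\item Every vertex of $D$ has at most $\nu$ vertices of $X$ within distance two.
\item For each $x\in X$, either both ports of $x$ have degree at least $\delta+4\nu$ in $D$, or one of them has degree at least $\delta+2$ and no other vertex of $X$ lies within distance two of $x$.
\end{enumerate}

Let $Z\sim\Bin(n-2,p)$ and $\pi(j)=\Pr[Z=j]$, so that
\begin{equation}\label{eq:ratio}
\frac{\pi(j)}{\pi(j-1)}=1+\frac{(n-1)p-j}{j(1-p)}.
\end{equation}
Let $j_0$ be the least integer with $\Pr[Z\le j_0]\ge\log\log n/n$. The out-degrees in $D$ are independent, so w.h.p.\ $\delta\le j_0+1$.

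\emph{The sparse range.} If $j_0=0$ then $\delta=0$ w.h.p., so assume $j_0\ge1$. The largest value of $\pi$ is $\Omega(d^{-1/2})$. So \eqref{eq:ratio} gives
\[
\pi(\lfloor d-2S\rfloor)=\Omega(d^{-1/2})\,e^{-O(S^2/d)}\ge n^{-1/2}
\]
for small $c$. Hence w.h.p.\ $\delta\le d-S$, and we take $h=d$.

Call a port \emph{irregular} if its degree in $D$ is not $d\pm\eta S$, or if its degree in some $R_j$ is not $(1\pm\eta)s_j$. By Lemma \ref{lem:chernoff}, this has probability at most $n^{-c_1}$ for an absolute constant $c_1>0$, even conditional on the presence and colours of a bounded number of edges. Let $X$ be the set of vertices with an irregular port, and let $H=D-X$. By Markov's inequality, w.h.p.\ $|X|\le n/d$.

Put $g=\lceil2/c_1\rceil$ and $\nu=2g$. If (ii) fails, then $D$ contains a tree with at most $2g$ edges, $g$ of whose vertices have irregular ports of the same sign. Ports of the same sign involve disjoint sets of potential edges. So the expected number of such trees is $O(nd^{2g}n^{-c_1g})=o(1)$. This proves (ii), and (i) follows.

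Call a port \emph{low} if its degree in $D$ is at most $j_0+4\nu$. We have $\pi(j)\le2d\,\pi(j-1)$ and $\Pr[Z<j_0]<\log\log n/n$. So a port is low with probability at most $n^{-1+o(1)}$, again even conditional on a bounded number of edges. Thus w.h.p.\ no vertex has two low ports. Moreover, the expected number of vertices with a low port that lie within distance two of another vertex of $X$ is at most
\[
n\cdot O(d^2)\cdot n^{-1+o(1)}\cdot n^{-c_1}=o(1).
\]
Here we condition on the connecting path and on the at most one potential edge shared by the two ports concerned, after which the two ports are independent. This proves (iii).

\emph{The dense range.} By Lemma \ref{lem:chernoff}, applied to the non-edges if $p>1/2$, w.h.p.\ all ports have degree $d\pm O(\sigma\sqrt{\log n})$. Likewise $j_0\ge d-O(\sigma\sqrt{\log n})$, while $j_0\le d-2\sigma$ by the central limit theorem.

We first show that the smallest degree is isolated; for graphs this is a theorem of Bollob\'as \cite[Chapter 3]{Bo}. By \eqref{eq:ratio}, $\pi$ varies by a bounded factor within distance $\sigma/\sqrt{\log n}$ of $j_0$. It is also increasing below $j_0$. Hence
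\[
\Pr[Z\le j_0+1]=O\Big(\frac{\log\log n}n\Big),\qquad
\pi(j)=O\Big(\frac{\sqrt{\log n}\,\log\log n}{\sigma n}\Big)\ \text{ for }j\le j_0+3S.
\]
Two distinct ports share at most one potential edge, so their degrees exceed two independent copies of $Z$ by at most one each. Count the pairs of ports whose degrees differ by at most $2S$, the smaller being at most $j_0+1$. The expected number of these is $O((\log\log n)^2/\sqrt{\log n})=o(1)$.

So w.h.p.\ one port has degree $\delta$ and all others have degree at least $\delta+2S$. Let $X$ consist of the vertex with that port, and put $\nu=1$ and $h=\delta+S$. Then (ii) and (iii) hold. Since $s_j\gg\log n$, the condition on the $R_j$ in (i) also holds w.h.p.

It remains to thin out $G$. For a port $(u,\pm)$, let $\ex(u,\pm)$ be its degree in $D$ minus $h$. For $u\notin X$ this is positive and $O(\sigma\sqrt{\log n})$. Put $\bar e=d-h\ge\sigma$ and $g=d-\sum_js_j\ge3d/4$. Obtain $H$ from $D-X$ by deleting each edge $\overrightarrow{uv}$ of $G-X$ independently with probability
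\[
\frac{\ex(u,+)\,\ex(v,-)}{\bar eg}=O\Big(\frac{\sigma\log n}d\Big)=o(1).
\]

Let $Y$ be the out-neighbourhood in $G$ of a vertex $u$. Given $Y$, the in-degrees in $D$ of its vertices sum to $|Y|+\Bin(|Y|(n-2),p)$. So w.h.p., for every $u$, we have $|Y|=g\pm O(\sqrt{d\log n})$ and
\[
\sum_{v\in Y\setminus X}\ex(v,-)=|Y|\bar e\pm O\big(d+\sigma\sqrt{d\log n}\big)=\Big(1\pm O\Big(\frac{\sqrt{\log n}}\sigma\Big)\Big)\bar eg.
\]
The expected number of edges deleted at $(u,+)$ is therefore $\ex(u,+)\pm O(\log n)$. The same argument applies to $(u,-)$. By Lemma \ref{lem:chernoff}, w.h.p.\ all ports of $H$ have degree $h\pm O(\sqrt\sigma\log n)=h\pm o(S)$. This proves (i).

\step{Stage 2:} Pinning the cycles.
\medskip

Fix an outcome with all the properties above, and let $C_1,\dots,C_\delta$ be any oriented $n$-vertex cycles. We first prescribe the role of each $x\in X$ in each cycle. In cycles with at least $n/2$ through vertices, $x$ has role $0$. In the other cycles $x$ is alternately a sink and a source, starting as a sink if $d^+_D(x)\le d^-_D(x)$ and as a source otherwise. Then at most $\delta$ edges are required at the smaller port of $x$, and at most $\delta+1$ at the other.

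Each cycle has a subpath on $\lceil n/2\rceil$ vertices containing $\Omega(n)$ vertices of each role required of it. Since $|X|\ell=o(n)$, we can greedily choose positions for $X$ in this subpath, with the prescribed roles and with the separation that a pinning requires.

Now choose the two neighbours of each $x$ in each cycle greedily, dealing with the smaller port of $x$ first. A neighbour is unavailable if the edge has been used already, if it lies in $X$, or if it is already pinned for this cycle. In the first case of (iii), property (ii) shows that at most $\delta+3\nu$ neighbours are unavailable, so a choice remains. In the second case, only the earlier choices for $x$ itself interfere. They exclude at most $\delta-1$ neighbours at the smaller port and at most $\delta+1$ at the other, so again a choice remains.

We obtain edge disjoint pinnings in $D$ of all the cycles, and they use no edge of $H$. By (ii), each vertex is pinned for at most $2\nu$ cycles, and has at most $2\nu$ pinned neighbours for each cycle.

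\step{Stage 3:} Completing the cycles.
\medskip

Assign $C_i$ to \emph{phase} $j$ if $h_{j+1}<h-i+1\le h_j$. Since $\delta+S\le h\le d$, every cycle is assigned to a phase with $0\le j<J$. Phase $j$ has at most $\alpha h_j+1$ cycles. We embed the phases in order, and in phase $j$ we use no edge of $R_{j+1},\dots,R_{J-1}$.

Let $\beta_j$ be the value of $\beta$ for $s=s_j$. We claim that $\sum_j\beta_j=o(S)$. In the sparse range, $\beta_j=o(\log n)$ and $J=O(1+\log(d/S))=O(S/\log n)$. In the dense range, $\sum_j\beta_j=O(\omega\log^3n)$ while $S\ge\frac12\log^4n$.

Suppose that phase $j$ is non-empty and starts after $i$ cycles. By (i) and the conclusion of Lemma \ref{lem:phase} for the earlier phases, every port has degree $h-i\pm3\eta S$ in the unused part of $H$. Remove the edges of $R_j,\dots,R_{J-1}$ from this digraph, all of which are still unused, and call the result $G_j$. Put
\[
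r=h-i-\sum_{j'\ge j}s_{j'},
\]
so that $0.7h_j\le r\le h_j$. As $S<h_j$, every port has degree $r\pm4\eta h_j=(1\pm\varepsilon)r$ in $G_j$. We also have $r/10^5\le s_j\le r$ and $\alpha h_j+1\le r/1000$, and $|X|\le n/d\le m$.

Lemma \ref{lem:phase}, applied to $G_j$ and $R_j-X$, therefore embeds the cycles of phase $j$. After the last phase we have edge disjoint copies of $C_1,\dots,C_\delta$ in $D$. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102 (2012), 743--755.

\bibitem{Bo} B. Bollob\'as. \emph{Random Graphs}, second edition. Cambridge University Press, 2001.

\bibitem{DKMOT} L. DeBiasio, D. K\"uhn, T. Molla, D. Osthus and A. Taylor. Arbitrary orientations of Hamilton cycles in digraphs. \emph{SIAM J. Discrete Math.} 29 (2015), 1553--1584.

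\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. \emph{Trans. Amer. Math. Soc.} 375 (2022), 5195--5216.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603.

\bibitem{FKL} A. Ferber, G. Kronenberg and E. Long. Packing, counting and covering Hamilton cycles in random directed graphs. \emph{Israel J. Math.} 220 (2017), 57--87.

\bibitem{FL} A. Ferber and E. Long. Packing and counting arbitrary Hamilton cycles in random digraphs. \emph{Random Structures Algorithms} 54 (2019), 499--514.

\bibitem{FM} A. Ferber and A. Mond. Minimum degree edge-disjoint Hamilton cycles in random directed graphs. arXiv:2502.01631.

\bibitem{FP} J. Friedman and N. Pippenger. Expanding graphs contain all small trees. \emph{Combinatorica} 7 (1987), 71--76.

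\bibitem{Fr} A. M. Frieze. An algorithm for finding Hamilton cycles in random directed graphs. \emph{J. Algorithms} 9 (1988), 181--204.

\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus. Edge-disjoint Hamilton cycles in random graphs. \emph{Random Structures Algorithms} 46 (2015), 397--445.

\bibitem{KS} M. Krivelevich and W. Samotij. Optimal packings of Hamilton cycles in sparse random graphs. \emph{SIAM J. Discrete Math.} 26 (2012), 964--982.

\bibitem{KO} D. K\"uhn and D. Osthus. Hamilton decompositions of regular expanders: applications. \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.

\bibitem{LS} C. Lee and B. Sudakov. Dirac's theorem for random graphs. \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{McD} C. McDiarmid. Clutter percolation and random graphs. In \emph{Combinatorial Optimization II}, 17--25. Springer, 1980.

\bibitem{Mo} R. Montgomery. Spanning cycles in random directed graphs. arXiv:2103.06751.

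\end{thebibliography}
\end{document}
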